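\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of global wellposedness of NLS\\ in $H^1(\R)+H^s(\T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Klaus and Kunstmann on global solutions of the defocusing nonlinear Schr\"odinger equation (NLS) in $H^1(\R)+H^s(\T)$. One argument covers all powers $p\ge3$ and all $s>\frac52-\frac{2}{p-1}$. This is their condition $s>3/2$ for the cubic equation, and it is weaker than their condition $s>5/2$ for every higher power.
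\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eq:NLS}
    iu_t+u_{xx}=|u|^{p-1}u,\qquad u(0)=v_0+w_0\in H^1(\R)+H^s(\T),
\end{equation}
where $p\ge 3$ and $\T=\R/\Z$. Data of this form model a periodic signal in an optical fiber that has been altered in a localized region \cite{teeth}. One looks for a solution $u=v+w$, where $w$ is periodic, $v$ decays, and
\begin{align}
    iw_t+w_{xx}&=|w|^{p-1}w, & w(0)&=w_0,\label{eq:NLSw}\\
    iv_t+v_{xx}&=|v+w|^{p-1}(v+w)-|w|^{p-1}w, & v(0)&=v_0.\label{eq:NLSv}
\end{align}
The difficulty is that neither the mass nor the energy of $v$ is conserved.

Chaichenets, Hundertmark, Kunstmann and Pattakos constructed local solutions in such spaces, and global ones for $p=2$ \cite{teeth,qNLS}. Klaus and Kunstmann \cite[Theorem 4.1]{KK} proved that \eqref{eq:NLSv} is globally wellposed if $p=3$ and $s>3/2$, or if $p>3$ and $s>5/2$ (with $s\le p$ rounded down, unless $p$ is an odd integer). For the cubic equation much larger classes of data have since been reached. Kotani, Wang, Xu and Zhang \cite{KWXZ} treat $M^5_{\infty,1}(\R)+H^1(\R)$, and Klaus \cite{Klaus} treats the modulation space $M_{\infty,1}(\R)$, which contains $H^1(\R)+H^1(\T)$. These two works rest on complete integrability and do not apply when $p>3$.

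We reprove the theorem of \cite{KK}, in the larger range $s>\frac52-\frac2{p-1}$; see Theorem~\ref{thm:main}. We keep the basic idea of \cite{KK}, which is to apply Gronwall's lemma to the time-dependent Hamiltonian of \eqref{eq:NLSv}. Related energy estimates appear in \cite{DSS,KWXZ}. The argument around this idea is simplified in three ways.

First, a phase rotation makes the potential uniformly convex. The Hamiltonian then controls mass and energy by itself, because its potential part is the Taylor remainder of a convex function. This removes the separate evolution estimate for the mass and the comparison of energies by expansions and interpolation in \cite[Lemma 4.2]{KK}. Such remainders are the basis of the relative entropy method of Dafermos and DiPerna \cite{Dafermos,DiPerna}; see \cite{GLT} for Hamiltonian flows.

Second, the growth of the Hamiltonian is governed by $w_t$, and $w_t$ solves a linear equation with a coefficient in $H^1(\T)$. Estimating $w_t$ directly makes the Littlewood--Paley analysis of the nonlinearity in \cite[Lemma 2.3]{KK} unnecessary. The device of trading two space derivatives for one time derivative goes back to Kato \cite{Kato}; see Pecher \cite{Pecher} for fractional orders.

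Third, a single bound on a Fourier transform replaces the distinction between $p=3$ and $p>3$. It is also the source of the larger range of $s$.

Section~\ref{sec:local} contains a local theory and an energy identity that serve for both \eqref{eq:NLSw} and \eqref{eq:NLSv}. Section~\ref{sec:torus} deals with $w$, and Section~\ref{sec:line} with $v$. Apart from Banach's fixed point theorem and Gronwall's lemma, we use only textbook properties of Sobolev spaces in one dimension.

\section{Local solutions}\label{sec:local}

We identify $\C$ with $\R^2$, write $a\cdot b=\real(a\bar b)$ and $(g,h)=\int g\cdot h\,dx$, and take derivatives of maps on $\C$ in the real sense. Constants may always depend on $p$ and $s$. We consider $t\ge0$; negative times follow by complex conjugation.

From now on we replace $v,w$ by $e^{-it}v,e^{-it}w$. This changes none of their spatial norms, and it turns the nonlinearity $|z|^{p-1}z$ into
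\[
    f(z)=z+|z|^{p-1}z=\nabla F(z),\qquad F(z)=\tfrac12|z|^2+\tfrac1{p+1}|z|^{p+1}.
\]
Since $p\ge3$, we have $F\in C^4(\R^2)$ and
\begin{equation}\label{eq:F}
    F''(z)[a,a]\ge(1+|z|^{p-1})|a|^2,\qquad |F^{(k)}(z)|\lesssim(1+|z|)^{p+1-k}\quad(k\le4).
\end{equation}
Let $\Omega$ be $\R$ or $\T$. Given a background $b\in C([0,\infty),H^1(\T))$, consider
\begin{equation}\label{eq:b}
    iv_t+v_{xx}=G(v,b):=f(b+v)-f(b),\qquad v(0)=v_0\in H^1(\Omega).
\end{equation}
This is \eqref{eq:NLSw} for $\Omega=\T$, $b=0$, and it is \eqref{eq:NLSv} for $\Omega=\R$, $b=w$. A solution is a continuous $H^1(\Omega)$-valued function with
\begin{equation}\label{eq:duhamel}
    v(t)=S(t)v_0-i\int_0^tS(t-t')G(v,b)(t')\,dt',\qquad S(t)=e^{it\partial_x^2}.
\end{equation}

\begin{theorem}\label{thm:local}
The map $G\colon H^1(\Omega)\times H^1(\T)\to H^1(\Omega)$ is Lipschitz on bounded sets. Problem \eqref{eq:b} has a unique maximal solution $v\in C([0,T^*),H^1)\cap C^1([0,T^*),H^{-1})$, which is unbounded in $H^1$ if $T^*<\infty$. If two pairs $(v,b)$, $(\tilde v,\tilde b)$ solve \eqref{eq:b} on $[0,T]$ with $H^1$ norms at most $R$, then
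\begin{equation}\label{eq:lip}
    \sup_{[0,T]}\|v-\tilde v\|_{H^1(\Omega)}\lesssim_{R,T}\|v_0-\tilde v_0\|_{H^1(\Omega)}+\sup_{[0,T]}\|b-\tilde b\|_{H^1(\T)}.
\end{equation}
\end{theorem}

\begin{proof}
As in \cite{KK}, we work on unit intervals $I=(k,k+1)$. The space $H^1(I)$ is an algebra embedded in $L^\infty$. Since $f'\in C^2$, the chain rule shows that $u\mapsto f'(u)$ is Lipschitz on bounded subsets of $H^1(I)$. Writing
\begin{equation}\label{eq:A}
    G(v,b)=A(v,b)v,\qquad A(v,b)=\int_0^1f'(b+\tau v)\,d\tau,
\end{equation}
we therefore have on bounded sets, uniformly in $k$,
\[
    \|G(v,b)-G(\tilde v,\tilde b)\|_{H^1(I)}\lesssim\|v-\tilde v\|_{H^1(I)}+\|b-\tilde b\|_{H^1(\T)}\|\tilde v\|_{H^1(I)}.
\]
This is the first claim for $\Omega=\T$. For $\Omega=\R$, square and sum over $k$.

As $S(t)$ is unitary on $H^1$, the right-hand side of \eqref{eq:duhamel} is now a contraction on the ball of radius $\|v_0\|_{H^1}+1$ in $C([0,\delta],H^1)$, where $\delta$ depends only on bounds for $v_0$ and $b$ in $H^1$. Gronwall's lemma, applied to the difference of two copies of \eqref{eq:duhamel}, gives \eqref{eq:lip} and hence uniqueness. Iteration gives the maximal solution and the blow-up criterion. Finally, differentiating \eqref{eq:duhamel} in $H^{-1}$ gives \eqref{eq:b} and $v\in C^1([0,T^*),H^{-1})$.
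\end{proof}

The Hamiltonian of \eqref{eq:b} is $H(v,b)=\int_\Omega\frac12|v_x|^2+P(v,b)\,dx$, where
\begin{equation}\label{eq:P}
    P(v,b)=F(b+v)-F(b)-f(b)\cdot v=\int_0^1(1-\tau)F''(b+\tau v)[v,v]\,d\tau.
\end{equation}
We have $\nabla_vP=G$, and we put
\begin{equation}\label{eq:Q}
    Q(v,b):=\nabla_bP(v,b)=f(b+v)-f(b)-f'(b)v.
\end{equation}
For bounded $v,b\in\C$, formula \eqref{eq:P} shows that $P$, $\nabla_bP$ and $\nabla_b^2P$ are $O(|v|^2)$. Moreover $\nabla_vP$ and $\nabla_b\nabla_vP$ are $O(|v|)$, and $\nabla_v^2P$ is $O(1)$. By Taylor's formula, $H$ is thus differentiable on $H^1(\Omega)\times H^1(\T)$, with partial gradients $-v_{xx}+G$ and $Q$, and it is bounded on bounded sets.

Along a solution one expects $\frac d{dt}H=(b_t,Q)$. We only need the following version. Here $g^\eps$ is the convolution in $x$ of $g$ with a standard nonnegative mollifier of width $\eps$.

\begin{lemma}\label{lem:identity}
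Let $v$ solve \eqref{eq:b} on $[0,t]$, and assume also $b\in C^1([0,t],H^{-1}(\T))$. Then
\[
    H(v(t),b(t))=H(v_0,b(0))+\lim_{\eps\to0}\int_0^t\big(b^\eps_t,Q(v^\eps,b^\eps)\big)\,dt'.
\]
\end{lemma}

\begin{proof}
The functions $v^\eps,b^\eps$ are $C^1$ in time with values in $H^2$. Using $-v^\eps_{xx}=iv^\eps_t-G(v,b)^\eps$ and $(v^\eps_t,iv^\eps_t)=0$, we get from the chain rule
\[
    \frac d{dt}H(v^\eps,b^\eps)=\big(v_t^\eps,\,G(v^\eps,b^\eps)-G(v,b)^\eps\big)+\big(b^\eps_t,Q(v^\eps,b^\eps)\big).
\]
In the first term, $v^\eps_t$ is uniformly bounded in $H^{-1}$. By Theorem~\ref{thm:local}, the other factor is uniformly bounded in $H^1$ and tends to zero in $H^1$ at each time. Integrate in time and use dominated convergence.
\end{proof}

\section{Global periodic solutions}\label{sec:torus}

Global existence on the torus is classical; see \cite{Bourgain}. The next theorem is all that we need about $w$.

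\begin{theorem}\label{thm:torus}
Let $1\le s\le3$ and $w_0\in H^s(\T)$. Then the solution $w$ of \eqref{eq:NLSw} is global, $(w,w_t)$ is continuous with values in $H^s\times H^{s-2}$, and
\[
    \|w(t)\|_{H^s(\T)}+\|w_t(t)\|_{H^{s-2}(\T)}\le Ce^{Ct},\qquad C=C(\|w_0\|_{H^s(\T)}).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:identity} with $b=0$, the quantity $H(w,0)\ge\frac12\|w\|_{H^1}^2$ is constant. Hence $w$ is global, and $w$, $f(w)$, $f'(w)$ are bounded in $H^1(\T)$ in terms of $\|w_0\|_{H^1}$. We also have
\begin{equation}\label{eq:mult}
    \|az\|_{H^\sigma(\T)}\lesssim\|a\|_{H^1(\T)}\|z\|_{H^\sigma(\T)},\qquad-1\le\sigma\le1.
\end{equation}
Indeed, $\sigma=1$ is the algebra property, $\sigma=-1$ is its dual, and the rest follows by interpolation.

By \eqref{eq:A}, the difference quotient $z_h(t)=(w(t+h)-w(t))/h$ solves $i\partial_tz_h+\partial_x^2z_h=A(hz_h,w)z_h$. As $h\downarrow0$, we have $z_h\to w_t$ in $H^{-1}$ and $A(hz_h,w)\to f'(w)$ in $H^1$, locally uniformly in time. By \eqref{eq:mult} we may pass to the limit in Duhamel's formula, so $z=w_t$ satisfies
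\[
    z(t)=S(t)z_0-i\int_0^tS(t-t')\big(f'(w)z\big)(t')\,dt',\qquad z_0=i\partial_x^2w_0-if(w_0)\in H^{s-2}.
\]
By \eqref{eq:mult} and Gronwall's lemma, this linear equation has at most one solution in $C([0,\infty),H^{-1})$. By \eqref{eq:mult} with $\sigma=s-2$, Picard iteration produces a solution in $C([0,\infty),H^{s-2})$, of norm at most $e^{Ct}\|z_0\|_{H^{s-2}}$ at time $t$. This proves the claims about $w_t$. Those about $w$ follow from $w_{xx}=f(w)-iw_t$.
\end{proof}

\section{Global solutions on the line}\label{sec:line}

Now let $\Omega=\R$. The sum of the mass and the energy of $v$, denoted by $M(v)+E(v)$ in \cite{KK}, is
\[
    N(v)=\int_\R\frac12|v|^2+\frac12|v_x|^2+\frac1{p+1}|v|^{p+1}\,dx.
\]

\begin{theorem}\label{thm:main}
Let $p\ge3$, $s>\frac52-\frac2{p-1}$, $w_0\in H^s(\T)$ and $0<T<\infty$. Every solution $v\in C([0,T),H^1(\R))$ of \eqref{eq:NLSv} satisfies
\begin{equation}\label{eq:main}
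    \sup_{t\in[0,T)}N(v(t))\le C\big(T,\|v_0\|_{H^1(\R)},\|w_0\|_{H^s(\T)}\big).
\end{equation}
Consequently \eqref{eq:NLSv} is globally wellposed: for each $v_0\in H^1(\R)$ there is a unique solution $v\in C([0,\infty),H^1(\R))$, and $(v_0,w_0)\mapsto v\in C([0,T],H^1(\R))$ is Lipschitz on bounded subsets of $H^1(\R)\times H^s(\T)$.
\end{theorem}

In view of Lemma~\ref{lem:identity}, it is enough to show that $|(w_t,Q)|\lesssim N\lesssim H$. Both inequalities come from the next lemma, which does not involve the equation. We write $\hat q(\xi)=\int_\R e^{-ix\xi}q\,dx$ and $\theta=\frac2{p-1}\in(0,1]$.

\begin{lemma}\label{lem:key}
Let $v\in H^1(\R)$, let $b$ be periodic with $\|b\|_{W^{1,\infty}}\le K$, and put $q=Q(v,b)$. Then $q\in L^1(\R)$ and
\[
    N(v)\le 8^pH(v,b),\qquad |\hat q(\xi)|\lesssim_K(1+|\xi|)^{-\theta}N(v).
\]
\end{lemma}

\begin{proof}
At each point, the set of $\tau$ with $|b+\tau v|<|v|/8$ has diameter at most $1/4$. Its complement in $[0,1/2]$ thus has measure at least $1/4$, and \eqref{eq:F}, \eqref{eq:P} give $P\ge\frac12|v|^2+8^{-p}|v|^{p+1}$. This is the first inequality.

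For the second, differentiate \eqref{eq:P} in $b$ and \eqref{eq:Q} in $v$. By \eqref{eq:F} we obtain, for $|b|\le K$,
\begin{equation}\label{eq:Qbounds}
    |Q|+|\nabla_bQ|\lesssim_K|v|^2+|v|^{p+1},\qquad|\nabla_vQ|\lesssim_K|v|+|v|^{p-1}.
\end{equation}
Hence $\|q\|_{L^1}\lesssim_KN(v)$, which settles $|\xi|\le\pi$. Otherwise let $h=\pi/|\xi|<1$, so that $2|\hat q(\xi)|\le\|q(\cdot+h)-q\|_{L^1}$. Put
\[
    V=|v(\cdot+h)|+|v|,\qquad D=|v(\cdot+h)-v|/h.
\]
Since $hD\le V$, we have $hD\le(hD)^\theta V^{1-\theta}$. The mean value theorem and \eqref{eq:Qbounds} then give
\begin{align*}
    |q(\cdot+h)-q|&\lesssim_Kh(V^2+V^{p+1})+hVD+h^\theta V^{p-\theta}D^\theta\\
    &\lesssim h^\theta(V^2+V^{p+1}+D^2).
\end{align*}
The last step is Young's inequality, since $p-\theta=(p+1)(1-\theta/2)$. As $\|D\|_{L^2}\le\|v_x\|_{L^2}$, the integral of the last line is $\lesssim h^\theta N(v)$.
\end{proof}

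\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $s\le3$. Since $s>5/2-\theta\ge3/2$, Theorem~\ref{thm:torus} and Sobolev's embedding give a constant $K=K(T,\|w_0\|_{H^s})$ with
\[
    \|w^\eps\|_{W^{1,\infty}}+\|w^\eps_t\|_{H^{s-2}(\T)}\le K\qquad\text{on }[0,T],\text{ for all }\eps>0.
\]
At a fixed time, expand the smooth function $w_t^\eps$ as $\sum_{\xi\in2\pi\Z}c_\xi e^{i\xi x}$. By Lemma~\ref{lem:key},
\[
    \big|\big(w^\eps_t,Q(v^\eps,w^\eps)\big)\big|\lesssim_KN(v^\eps)\sum_{\xi\in2\pi\Z}|c_\xi|(1+|\xi|)^{-\theta}\lesssim_KN(v)\lesssim H(v,w).
\]
In the second step we used $N(v^\eps)\le N(v)$ and the Cauchy--Schwarz inequality, which applies because $s-2+\theta>1/2$. Lemma~\ref{lem:identity} now yields
\[
    H(v(t),w(t))\le H(v_0,w_0)+C_K\int_0^tH(v(t'),w(t'))\,dt'.
\]
By Gronwall's lemma, $N(v(t))\le8^pH(v_0,w_0)e^{C_KT}$ on $[0,T)$, which proves \eqref{eq:main}.

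Since $\|v\|_{H^1}^2\le2N(v)$, Theorem~\ref{thm:local} shows that the unique maximal solution is global. For data in a bounded set, $v$ and $w$ are uniformly bounded in $H^1$ on $[0,T]$. The Lipschitz dependence therefore follows from \eqref{eq:lip}, applied first on $\T$ with $b=0$ and then on $\R$ with $b=w$.
\end{proof}

\end{document}
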